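\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{prop}[THM]{Proposition}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[THM]{Definition}
\newtheorem{conv}[THM]{Convention}
\newtheorem{cons}[THM]{Construction}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fol}{\mathfrak{F}}
\newcommand{\w}{\widetilde}
\newcommand{\Home}{\operatorname{Homeo}_+}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Circle actions from very full essential laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calegari and Dunfield showed that a very full essential lamination of a closed hyperbolic $3$-manifold gives a faithful action of the fundamental group on the circle, provided that the lamination is tight or has orderable cataclysms. We remove this hypothesis for every lamination without a transverse invariant measure. In particular, in a non-Haken hyperbolic $3$-manifold, every essential lamination with solid torus guts gives a faithful circle action. If the manifold is also an integer homology sphere, then its fundamental group is left-orderable. The proof has two steps. We first perturb the lamination so that every leaf has cyclic fundamental group. We then fold its leaf space equivariantly, infinitely many times, until all cataclysms are orderable.
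\end{abstract}

\maketitle

\section{Introduction}

In this paper, $M$ is a closed, connected, orientable hyperbolic $3$-manifold and $G=\pi_1(M)$. All circle actions are by orientation-preserving homeomorphisms.

Several topological structures on $M$ force $G$ to act faithfully on $S^1$. This holds for co-orientable taut foliations, by Thurston's universal circle construction, and for pseudo-Anosov flows \cite{CD03}. It also holds for quasigeodesic flows \cite{Cal06}. These actions give algebraic obstructions to the existence of the structures. They also produce left orders, and so bear on the L-space conjecture \cite{BGW13,BGH24}.

For essential laminations \cite{GO89}, less is known. An essential lamination is \emph{very full} if each complementary region is a bundle over $S^1$ whose fiber is a finite-sided ideal polygon. Its leaf space in the universal cover is an order tree, and the lamination is \emph{tight} if this tree is Hausdorff. In general, the points that cannot be separated form \emph{cataclysms}. These are \emph{orderable} if each carries a linear order invariant under its stabilizer.

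\begin{THM}[{Calegari--Dunfield \cite[Theorems 3.2 and 3.8]{CD03}}]\label{thm: CD}
Suppose that $M$ contains a very full essential lamination which is tight or, more generally, has orderable cataclysms. Then $G$ acts faithfully on $S^1$.
\end{THM}

The proof embeds the leaf space in the plane. It breaks down if a deck transformation cyclically permutes finitely many leaves of a cataclysm, and non-orderable cataclysms do occur \cite[Example 3.7]{CD03}. This leaves the following question.

\begin{que}\label{que}
Does every very full essential lamination of $M$ give a faithful action of $G$ on $S^1$, whatever its cataclysms?
\end{que}

A co-orientable very full lamination can be filled with monkey saddles to give a taut foliation \cite[Example 4.22]{Cal07}, and then Thurston's construction applies. This is impossible once a complementary polygon has an odd number of sides.

\subsection{Circle actions without orderable cataclysms}

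Our main result is the following.

\begin{THM}\label{main}
Suppose that $M$ contains a very full essential lamination with no nonzero transverse invariant measure. Then $G$ acts faithfully on $S^1$.
\end{THM}

A transverse invariant measure on an essential lamination gives a nonzero solution of the branch equations of an essential branched surface. Rational approximation then shows that $M$ is Haken; see \cite{GO89,MS88}. Moreover, by the Filling Lemma of \cite{CD03}, every essential lamination with solid torus guts is contained in a very full one. Thus Theorem~\ref{main} answers Question~\ref{que} for all non-Haken manifolds, in the following form.

\begin{COR}\label{cor: non-Haken}
Suppose that $M$ is non-Haken and contains an essential lamination with solid torus guts. Then $G$ acts faithfully on $S^1$.
\end{COR}

We do not treat laminations that carry an invariant measure, nor laminations with other guts.

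For non-Haken $M$, the group $H_1(M;\Z)$ is finite, so $H^2(G;\Z)\cong\operatorname{Hom}(G,\Q/\Z)$. The Euler class of a circle action vanishes on the kernel of the corresponding homomorphism, and on this kernel the action lifts to $\R$; compare \cite{CD03,BC}. This gives an application to left-orderability.

\begin{COR}
Under the assumptions of Corollary~\ref{cor: non-Haken}, some finite cyclic cover of $M$ has left-orderable fundamental group. If $M$ is an integer homology sphere, then $G$ is left-orderable.
\end{COR}

\subsection{Changing the branching of the leaf space}

We replace the leaf space by another tree whose cataclysms can be ordered. An \emph{admissible} action on an order tree is, roughly, one with cyclic point stabilizers and nowhere dense fixed sets; see Definition~\ref{def: admissible}. Theorem~\ref{main} is the combination of the next two statements.

\begin{THM}\label{thm: generic}
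Under the assumptions of Theorem~\ref{main}, $M$ contains a very full essential lamination all of whose leaves have cyclic fundamental group, and $G$ has an admissible action on an order tree.
\end{THM}

\begin{THM}\label{thm: tree}
If $G$ has an admissible action on an order tree, then $G$ acts faithfully on $S^1$.
\end{THM}

The closest earlier work on Theorem~\ref{thm: tree} is that of Zung \cite{Zung24}. He glues together branches of the leaf space to obtain actions on $\R$ for certain surgeries on pseudo-Anosov mapping tori. Our gluing maps are chosen by Baire category, and the gluing is decomposed into folds in the sense of Stallings \cite{Sta83}. Zhao obtained left orders from co-orientable taut foliations with orderable cataclysms \cite{Zha} or with one-sided branching \cite{Zhb}. From the latter paper we take the use of germs at infinity. The last step of our proof is the planar construction of \cite{CD03}.

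\subsection{Organization}

Section~\ref{sec: prelim} contains background on order trees and a general position lemma. In Section~\ref{sec: generic} we prove Theorem~\ref{thm: generic}. Section~\ref{sec: fold} constructs the folds, and Section~\ref{sec: circle} completes the proof of Theorem~\ref{thm: tree}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Conventions}

The trivial group counts as cyclic. The group $G$ is torsion-free. Every nontrivial element lies in a unique maximal cyclic subgroup, and this subgroup is malnormal. A countable group acts faithfully on $S^1$ if and only if it has a left-invariant circular order \cite{Cal04}.

The next lemma is a relative Burns--Hale argument; see \cite{BH72,ADS18}.

\begin{LEM}\label{lem: cosets}
Let $H\leqslant G$ have infinite index. Let $C\leqslant H$ be a cyclic subgroup containing every element of $H$ that has a positive power in $C$. Then $H/C$ has an $H$-invariant linear order.
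\end{LEM}

\begin{proof}
Let $S\subseteq H-C$ be finite and nonempty, and let $K=\langle C,S\rangle$. We claim that some nonzero homomorphism $f\colon K\to\Z$ kills $C$. If $K$ is cyclic, then $C$ is trivial and this is clear. Otherwise, take an irreducible compact core of $\mathbb H^3/K$ \cite{Sco73}. It has nonempty boundary, and it is neither a ball nor a solid torus. Since $K$ contains no $\Z^2$, each boundary component has genus at least two. Hence $b_1(K)\geqslant2$, which proves the claim.

By induction on $|S|$, there are signs $\epsilon(s)$ such that the semigroup generated by the sets $Cs^{\epsilon(s)}C$ misses $C$. Indeed, choose $f(s^{\epsilon(s)})>0$ whenever $f(s)\ne0$, and apply the inductive hypothesis to $S\cap\ker f$. By compactness, such signs exist for $S=H-C$. The resulting semigroup $P$ defines an order by $xC<yC$ if and only if $x^{-1}y\in P$.
\end{proof}

\subsection{Order trees}\label{subsec: trees}

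We use the following version of the order trees of \cite{GO89}.

\begin{defn}
An \emph{order tree} is a set $T$ with a nonempty family of linearly ordered subsets, called \emph{segments}, each isomorphic to $[0,1]$. A \emph{path} is a finite sequence of segments, each starting where the preceding one ends. We require:
\begin{enumerate}[label=(T\arabic*)]
\item Reverses and nondegenerate closed subintervals of segments are segments.
\item If two consecutive segments of a path meet only at their common endpoint, then their concatenation is a segment.
\item Any two points are joined by a path.
\item An interior point of a segment lies on every path between the endpoints of that segment.
\end{enumerate}
\end{defn}

By (T4), there is at most one segment $[x,y]$ from $x$ to $y$, and two segments meet in an interval of each. We put $[x,x]=\{x\}$. A subset is \emph{convex} if any two of its points are joined by a segment inside it.

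A \emph{direction} at $x$ is a path component of $T-\{x\}$. By (T2) and (T4), two segments starting at $x$ enter the same direction if and only if they share an initial subsegment.

A \emph{germ} $e$ is an equivalence class of half-open segments $[c,a)$, where two are equivalent if they share a terminal subinterval. Let $\mu(e)$ be the set of endpoints $a$ that occur. It is a \emph{cataclysm} if it has more than one element. The directions at $a$ correspond bijectively to the germs with endpoint $a$.

When $e$ is understood and $a\in\mu(e)$, we write $T_a$ for the complement in $T$ of the direction at $a$ given by $e$. Thus $a\in T_a$, and every path leaving $T_a$ passes through $a$. Distinct points $a,b\in\mu(e)$ are joined by paths $[a,c][c,b]$ avoiding any given third point. It follows that
\begin{equation}\label{eq: disjoint}
T_a\cap T_b=\emptyset,\quad\text{and no segment meets both }T_a\text{ and }T_b.
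\end{equation}

\begin{defn}\label{def: admissible}
An action of $G$ on an order tree $T$ is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item Every point stabilizer is cyclic.
\item No nontrivial element fixes a segment pointwise.
\item For each $x\in T$, all finite orbits of $\Stab(x)$ on the directions at $x$ have the same size.
\item There are countably many \emph{basic} segments such that every segment is a finite concatenation of subsegments of basic segments.
\end{enumerate}
\end{defn}

An element $g$ maps the interval $\sigma\cap g^{-1}\sigma$ monotonically into the segment $\sigma$. So by (A2), the points with nontrivial stabilizer form a meager subset of each segment. By (A4), any segment can be prolonged until both of its endpoints are endpoints of basic segments. Hence there is a countable \emph{cofinal} family of segments, meaning that every segment lies in a member of the family.

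\begin{defn}
An endpoint $p$ of a germ $e$ is \emph{twisted} by $t\in G$ if $te=e$, $tp\ne p$, and the $\langle t\rangle$-orbit of $p$ is finite. If $e$ is the germ of $[c,p)$ for a point $p$ of an oriented segment $\sigma=[c,a]$, we say that $p$ is twisted \emph{along} $\sigma$.
\end{defn}

\subsection{Generic identifications of intervals}

The following is a variant of the fact that generic homeomorphisms of a $1$-manifold generate a free group \cite{Ghy01}.

Let $X$ be a countable disjoint union of compact intervals. Let $\approx$ be an equivalence relation on $X$ which is a countable union of graphs of homeomorphisms between closed, possibly degenerate, subintervals. Let $Z\subseteq X$ be a meager union of classes, which we call \emph{marked}. Fix countably many pairs $(A_j,B_j)$ of oriented nondegenerate compact subintervals.

For $\rho=(\rho_j)\in\prod_j\Home(A_j,B_j)$, let $\Gamma_\rho$ be the graph with vertex set $X/{\approx}$ and one edge from $[z]$ to $[\rho_j(z)]$ for each $j$ and each $z\in\Int A_j$.

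\begin{LEM}\label{lem: generic}
For a residual set of $\rho$, the following hold.

\textnormal{(a)} Every component of $\Gamma_\rho$ is either a tree with at most one marked vertex, or has first Betti number one and no marked vertex.

\textnormal{(b)} The points of $X$ whose component contains a cycle or a marked vertex form a meager set.
\end{LEM}

\begin{proof}
Enlarge $Z$ to contain a countable dense set, and cover it by compact nowhere dense sets $Z_m$. Let $K\subseteq\Int A_j$ be a compact interval, let $N\subseteq K$ and $N'\subseteq B_j$ be compact and nowhere dense, and let $f$ be a homeomorphism between closed intervals. An arbitrarily small change of $\rho_j$ near $K$ achieves either of the following:
\begin{enumerate}[(i)]
\item $\rho_j(N)\cap N'=\emptyset$;
\item the set $\{z\in K\mid\rho_j(z)=f(z)\}$ is finite and misses $N$.
\end{enumerate}
For (i), cover $\rho_j(N)$ by finitely many short disjoint intervals and squeeze each into a nearby gap of $N'$. For (ii), extend $f$ over $\R$ and approximate $f^{-1}\rho_j$ by a piecewise linear map with finitely many fixed points, none in $N$.

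A \emph{pattern} is a finite connected graph with the following data. Each edge $e$ has a label $j$ and a rational compact interval $K_e\subseteq\Int A_j$, and edges with the same label have disjoint intervals. At each vertex, one half-edge is related to each of the others by one of the homeomorphisms defining $\approx$. Some vertices are marked by a set $Z_m$. A \emph{realization} assigns positions $z_e\in K_e$ and $\rho_j(z_e)$ to the two halves of each edge, compatibly with these homeomorphisms, so that the chosen half-edge at a marked vertex lies in $Z_m$. There are countably many patterns, and each is realized on a closed set of $\rho$.

If (a) fails, then some pattern is realized whose first Betti number and number of marks add up to two. We show that this happens on a nowhere dense set. Note that $\rho$ can be changed independently near the different $K_e$. Along any subtree of the pattern, all positions are injective continuous functions of a single position, which ranges over a closed interval, possibly degenerate or empty.

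If there are two marks, choose an edge between them. Its two positions are confined to compact nowhere dense sets, and (i) removes all realizations. If there is one mark and one cycle, apply (ii) to the edge outside a spanning tree. If there are two edges outside a spanning tree, apply (ii) to the first, which leaves finitely many possible positions, and then to the second. This proves (a).

For such $\rho$, the positions realizing a given cycle pattern form a compact set missing the dense set $Z$. So they are nowhere dense. The set in (b) is obtained from these sets and $Z$ by applying countably many homeomorphisms between intervals, so it is meager.
\end{proof}

\section{Producing laminations with cyclic leaf groups}\label{sec: generic}

We prove Theorem~\ref{thm: generic} in this section. Let $\Lambda$ be a very full essential lamination of $M$ with no nonzero transverse invariant measure. In particular, $\Lambda$ has no compact leaf.

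\subsection{A space of foliations}

\begin{cons}
Fill any complementary $I$-bundles of $\Lambda$ with leaves, and thicken each boundary leaf to a foliated $I$-bundle. The new leaves lie in $I$-bundles over noncompact surfaces, so they support no locally finite invariant measure. Each remaining complementary region consists of a compact solid torus and $I$-bundles over half-open annuli. Outside the solid tori, choose a one-dimensional foliation $\Phi$ transverse to the lamination and tangent to these $I$-fibers. Now collapse each $I$-fiber to a point.

The solid tori become a finite union $V$ of cusped solid tori, and the lamination becomes a foliation $\F_0$ of $M-\Int V$, transverse to $\Phi$ and tangent to $\partial V$. A meridian disk of $V$ has at least three cusps, and each cusp circle is homotopically essential in $M$.

Choose finitely many disjoint disks in leaves of $\F_0$ in $M-V$, called \emph{plates}, which together with $\partial V$ cut $\Phi$ into compact intervals. With the plates in general position, these intervals are the fibers over a branched surface $B$. Triangulate $B$ with the branch locus in the $1$-skeleton.
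\end{cons}

Let $\Fol$ be the set of topological foliations of $M-\Int V$ transverse to $\Phi$ and tangent to $\partial V$ and to the plates. Over a triangle $\tau$, such a foliation consists of the graphs $x\mapsto f_\tau(x)(z)$, called \emph{plaques}. Here $f_\tau\colon\tau\to\Home([0,1])$ is continuous and is the identity at the barycenter. The matching conditions along edges are closed, so $\Fol$ is a Polish space.

\begin{conv}
A \emph{leaf} of $\F\in\Fol$ means a leaf of its restriction to $M-V$. It is \emph{regular} if it abuts on no cusp circle, and \emph{finite} if it meets only finitely many plaques. When we speak of the \emph{ends} of a leaf, we first attach as boundary the cusp circles on which it abuts.
\end{conv}

Let $\Fol_1\subseteq\Fol$ consist of the foliations with no finite leaf. Let $\Fol_0\subseteq\Fol_1$ consist of those that have no nonzero finite transverse invariant measure. Then $\F_0\in\Fol_0$. For $\F\in\Fol_1$, let $\Lambda_\F$ be the lamination of $M$ obtained by splitting open the non-regular leaves.

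\begin{LEM}\label{lem: space}
The set $\Fol_1$ is a $G_\delta$ in $\Fol$, and $\Fol_0$ is open in $\Fol_1$. For every $\F\in\Fol_1$, the lamination $\Lambda_\F$ is essential.
\end{LEM}

\begin{proof}
A limit of leaves with at most $n$ plaques contains a leaf with at most $n$ plaques. So having such a leaf is a closed condition, which gives the first claim.

If foliations with invariant measures converge, normalize the total mass on the fibers over the barycenters. A weak limit is an invariant measure for the limiting foliation. For a foliation in $\Fol_1$ this measure has no atoms: an atom on a leaf would recur on infinitely many plaques, and an atom on $\partial V$ would pass through a cusp to a leaf. This gives the second claim.

The lamination $\Lambda_\F$ has no compact leaf. Its complementary regions consist of components of $V$ and $I$-bundles over noncompact surfaces, glued along incompressible annuli. Since a meridian disk of $V$ has at least three cusps, the usual innermost disk and outermost arc argument shows that these regions are irreducible and contain no compressing disk or monogon.
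\end{proof}

By \cite{GO89}, the leaves of $\Lambda_\F$ are $\pi_1$-injective and lift to properly embedded planes in $\w M$. Moreover, a lifted arc of $\Phi$ meets each lifted leaf at most once. Since the cusp circles are essential, the leaves of $\F$ are also $\pi_1$-injective.

Consider a simplicial map from a finite based graph to a barycentric subdivision of $B$ of any order, together with a rational closed interval in the fiber over the base point. The set of $\F\in\Fol_0$ for which the graph has a lift tangent to $\F$ and based in that interval is closed. We call $\F$ \emph{generic} if it lies in the frontier of none of these countably many closed sets. Generic foliations exist by Baire's theorem, and they have the following property.

\begin{enumerate}[label=(P)]
\item Let $\Theta$ be a finite graph in a leaf of $\F$, disjoint from the plates. After a small isotopy of $\Theta$ in its leaf, every $\F'\in\Fol_0$ sufficiently close to $\F$ has a leaf containing a copy of $\Theta$, displaced along $\Phi$ by as little as we please.
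\end{enumerate}

For the rest of this section, fix a generic $\F\in\Fol_0$.

\subsection{Limit cycles}

Let $K$ be a minimal set of $\Lambda_\F$. We also write $K$ for its image in $M-\Int V$. Since $K$ is not a compact leaf, it has uncountably many leaves. In particular it has \emph{regular points}, that is, points on regular leaves.

A loop in a leaf of $\F$ is \emph{contracting for $K$} if it has a transverse side on which $K$ accumulates and on which its holonomy is a contraction. If it is also simple and disjoint from the plates, we call it a \emph{limit cycle for $K$}.

The next lemma is a form of the alternative between invariant measures and contraction; compare \cite{Sac65,Mar00}.

\begin{LEM}\label{lem: ping-pong}
There are an arc $I$ of $\Phi$, disjoint arcs $A_1,A_2\subseteq\Int I$ meeting $K$, and orientation-preserving holonomy maps $c_i\colon I\to A_i$ along paths in $M-V$.
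\end{LEM}

\begin{proof}
Call an arc of $\Phi$ \emph{good} if its interior contains a regular point of $K$. For a good arc $I$ and an arc $A$, let $n_I(A)$ be the supremum of the number of disjoint holonomy images of $I$ in $\Int A$. It is invariant under holonomy, and it is additive up to an error of one when $A$ is divided in two.

Fix a good arc $A_0$. Consider a point of a fiber and one of its sides. If $K$ accumulates from that side, then by minimality the interior of a short arc on that side can be moved into $A_0$ by holonomy. Otherwise $n_I$ vanishes on a short arc on that side. By compactness,
\begin{equation}\label{eq: count}
n_I(A)\leqslant L\,(n_I(A_0)+1),
\end{equation}
where $L$ depends only on $A$ and $A_0$.

Suppose that $n_I(A_0)$ is finite for every good $I$. Let $I_j$ be good arcs shrinking to a regular point of $K$. Its leaf meets $\Int A_0$ infinitely often, so $n_{I_j}(A_0)\to\infty$. An ultralimit of $n_{I_j}(A)/n_{I_j}(A_0)$ is then a finite, nonzero, additive, invariant function of arcs. It has no jumps, since a jump would recur along a noncompact leaf of $\Lambda_\F$. So it defines an invariant measure, contrary to $\F\in\Fol_0$.

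Hence $n_I(A_0)=\infty$ for some good $I$. By \eqref{eq: count}, every good arc contains an image of $I$. Choose disjoint good arcs $A_1,A_2\subseteq\Int I$, and square the resulting maps if necessary.
\end{proof}

For $m\geqslant1$, the iterates of a point of $K\cap A_2$ under $c_1^mc_2$ converge strictly monotonically to a fixed point. This gives a loop $w_m$ which is contracting for $K$.

\begin{LEM}\label{lem: cycle}
\textnormal{(a)} There is a limit cycle for $K$.

\textnormal{(b)} A leaf with finitely generated fundamental group contains $w_m$ for only finitely many $m$.
\end{LEM}

\begin{proof}
(a) In the leaf containing $w_1$, the loops whose holonomy germ fixes $K$ pointwise form a normal subgroup not containing $w_1$. The loop $w_1$ is orientation-preserving, since $M$ is orientable. The orientation subgroup of a surface is normally generated by two-sided simple loops. So some such loop $u$ moves points of $K$ arbitrarily close to it. Under the holonomy of $u$ or of $u^{-1}$, such a point moves toward $u$ and converges to a fixed point. The closed loop at that height is simple and contracting for $K$. Isotope it off the plates.

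(b) Let $\lambda$ be such a leaf, and choose a compact subsurface $S$ such that $\lambda-S$ is a finite union of annuli. For only finitely many $z\in I$ does the path from $z$ defining $c_1$ or $c_2$ meet $S$. The loop $w_m$ is a concatenation of such paths, starting at fixed points of cyclic permutations of the word $c_1^mc_2$. Since $A_1\cap A_2=\emptyset$, such a fixed point determines $m$. Thus $w_m$ misses $S$ for large $m$. If it lies in $\lambda$, it is then homotopic to a power of a component of $\partial S$.

Fix a lift of $I$, and let $g_i\in G$ act on the leaves through this lift as $c_i$ does. Then $g_1g_2\ne g_2g_1$, because $A_1\cap A_2=\emptyset$. Up to conjugacy and inversion, $w_m$ represents $g_1^mg_2$. The axes of these elements in $\mathbb H^3$ converge to a geodesic, so they all meet a fixed ball. Only finitely many lifts of the closed geodesics homotopic to $\partial S$ meet that ball. If infinitely many $w_m$ lay in $\lambda$, two of the elements $g_1^mg_2$ would therefore share an axis. This would force $g_1$ and $g_2$ to commute.
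\end{proof}

\subsection{Shearing along a line}

The limit set of an end of a leaf contains a minimal set $K$ of $\Lambda_\F$; we say that the end \emph{accumulates on} $K$. We now change the holonomy across a line whose two ends spiral onto limit cycles. Absorbing holonomy along an infinite spiral is a standard device, used for example in \cite{Li02}.

\begin{LEM}\label{lem: shear}
Let $S$ be a compact subsurface of a leaf $\lambda$, and let $\ell_0\subseteq S$ be a properly embedded arc, with $\partial S\cup\ell_0$ disjoint from the plates. For $i=1,2$, let $\gamma_i$ be a limit cycle for a minimal set $K_i$, disjoint from $S$, with $\gamma_1=\gamma_2$ if $K_1=K_2$. Suppose that the component $E_i$ of $\lambda-(S\cup\gamma_1\cup\gamma_2)$ at the $i$-th endpoint of $\ell_0$ contains an end of $\lambda$ accumulating on $K_i$.

Then there is a transverse interval $J$ about $\ell_0$ with the following property. For every $h\in\Home(J)$ close to the identity, there is $\F_h\in\Fol_0$ whose holonomy near $S$ is that of $\F$ with $h$ inserted at each positive crossing of $\ell_0$, and $h^{-1}$ at each negative crossing. Moreover, $\F_h\to\F$ as $h\to\mathrm{id}$.
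\end{LEM}

\begin{proof}
The surface $E_i$ passes arbitrarily close to $\gamma_i$ on the contracting side. Following $\gamma_i$ from such a point gives a properly embedded ray $s_i$ of $\lambda$ spiraling onto $\gamma_i$. A compact subset of a leaf meets only finitely many plaques. So if $s_i$ starts close enough to $\gamma_i$, it misses $S$, $\gamma_1$, $\gamma_2$ and the plates, and it lies in $E_i$.

We can take $s_1$ and $s_2$ disjoint. If $K_1\ne K_2$, they lie near disjoint minimal sets of $\Lambda_\F$. If $K_1=K_2$, we choose different orbits of the holonomy. This is possible because each $E_i$ accumulates on points of $K_i$ on the contracting side.

Extend $\ell_0$ through $E_1$ to $s_1$, and then through $E_2$ to $s_2$, avoiding the plates. Removing a properly embedded ray that starts in the interior or on a boundary circle does not disconnect a surface. So the result can be taken to be an embedded line $\ell$, with $\ell\cap S=\ell_0$ and $\ell\cap\gamma_i=\emptyset$.

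Thicken $\ell$ to a strip in $\lambda$ which, along $s_i$, follows a fixed annular neighborhood of $\gamma_i$. For $J$ short enough, sliding along $\Phi$ gives an injective map
\[\ell\times[0,1]\times J\to M-V\]
which misses the plates, takes horizontal strips into leaves, and comes near $S$ only along $\ell_0$. Indeed, on any compact part of $\ell$ this holds for short $J$. On the spirals, $J$ lies in a fundamental domain of the contraction. Its successive images are therefore disjoint, and they converge to $\gamma_1\cup\gamma_2$, which misses $\ell\cup S$.

Replace the strip at height $z$ by the graph $(x,t)\mapsto(x,t,(1-t)z+th(z))$. Near $\gamma_i$, the modified layers are disjoint, lie over one annulus, and have thickness tending to zero. So the new leaves are again locally disjoint continuous graphs, and they define $\F_h\in\Fol$. Only finitely many layers are thicker than a given constant, so $\F_h\to\F$ as $h\to\mathrm{id}$. A leaf of $\F_h$ either is a leaf of $\F$ or contains an infinite strip. Thus $\F_h\in\Fol_1$, and Lemma~\ref{lem: space} gives $\F_h\in\Fol_0$ for $h$ near the identity.
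\end{proof}

\subsection{The leaves of the generic foliation}

Below, all curves and graphs are chosen disjoint from the plates.

\begin{LEM}\label{lem: planes}
The points on regular leaves homeomorphic to $\R^2$ are dense in every transversal. Consequently, the holonomy of an essential loop in a leaf has nowhere dense fixed set.
\end{LEM}

\begin{proof}
The points on regular leaves without holonomy are residual \cite{EMT77}. Let $\lambda$ be such a leaf. It contains no limit cycle. Suppose that $\lambda$ is not a plane. Then it contains a compact connected subsurface $S$, not a disk, such that every component of $\lambda-S$ contains an end. Choose a non-separating arc $\ell_0\subseteq S$ and a loop $v\subseteq S$ crossing it once.

Lemma~\ref{lem: shear} applies, and the holonomy of $v$ in $\F_h$ is $h$. Take $h$ arbitrarily close to the identity, with no fixed point in $\Int J$. This contradicts (P). The second claim follows because an essential loop is nontrivial in $G$, so none of its closed displacements lies in a plane.
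\end{proof}

\begin{LEM}\label{lem: E}
Let $\gamma$ be a limit cycle for $K$, and let $\lambda$ be a leaf. If a component $E$ of $\lambda-\gamma$ contains an end of $\lambda$ accumulating on $K$, then $\pi_1(E)$ is cyclic.
\end{LEM}

\begin{proof}
Otherwise $E$ contains a compact, connected, $\pi_1$-injective subsurface $S$ with $\chi(S)<0$. Choose a boundary circle of $S$ facing the given end, and an arc $\ell_0\subseteq S$ with both endpoints on that circle which cuts off no disk. Then Lemma~\ref{lem: shear} applies, and each component of $S-\ell_0$ contains an essential loop.

Suppose that $\ell_0$ separates $S$. Let $\Theta$ consist of an essential loop on each side, joined by an arc crossing $\ell_0$ once. By Lemma~\ref{lem: planes}, the heights near $\lambda$ at which these loops close up form nowhere dense compact sets $N,N'$. A nearby copy of $\Theta$ in $\F_h$ requires $h(N)\cap N'\ne\emptyset$.

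Suppose that $\ell_0$ does not separate $S$. Let $\Theta$ be the wedge of an essential loop $u\subseteq S-\ell_0$ and a loop $v$ crossing $\ell_0$ once. Let $N$ be the set of heights at which $u$ closes up. A nearby copy of $\Theta$ in $\F_h$ requires $h(z)=f(z)$ for some $z\in N$, where $f$ is the inverse of the holonomy of $v$ in $\F$.

By (i) and (ii) in the proof of Lemma~\ref{lem: generic}, each requirement fails for some $h$ arbitrarily close to the identity. This contradicts (P).
\end{proof}

\begin{prop}\label{prop: cyclic}
Every leaf of $\F$ has cyclic fundamental group.
\end{prop}

\begin{proof}
We first show that every minimal set $K$ has a limit cycle in a leaf with cyclic fundamental group. Let $\gamma$ be any limit cycle for $K$, lying in a leaf $\lambda_K$. Every end of a leaf in $K$ accumulates on $K$. By Lemma~\ref{lem: E}, all leaves in $K$ other than $\lambda_K$ have cyclic fundamental group. The same lemma, applied to the components of $\lambda_K-\gamma$, shows that $\pi_1(\lambda_K)$ is finitely generated.

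By Lemma~\ref{lem: cycle} (b), some $w_m$ lies in a leaf of $K$ other than $\lambda_K$. There it is homotopic to a power of a two-sided simple loop. Suitably oriented, this loop is the required limit cycle.

Now suppose that a leaf $\lambda$ has non-cyclic fundamental group. Choose an end of $\lambda$, a minimal set on which it accumulates, and a limit cycle as above. This cycle is disjoint from $\lambda$, so Lemma~\ref{lem: E} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: generic}]
By Proposition~\ref{prop: cyclic}, each non-regular leaf forms a half-open annulus with its cusp circle. Hence $\Lambda_\F$ is very full, and all its leaves have cyclic fundamental group.

Define a set $T$ as follows. Its points are the lifts to $\w M$ of regular leaves, and the lifts of components of $V$, each taken together with the half-planes abutting on it. Its segments are the injective finite concatenations of images of lifted arcs of $\Phi$. Conditions (T1)--(T3) and (A4) are clear.

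A lifted regular leaf divides $\w M$ into two components, and a lifted solid torus with its $n$ half-planes divides $\w M$ into $n$ components. Two transversals leaving it into the same component have initial parts identified by holonomy. This gives (T4), and shows that these components correspond to the directions in $T$.

Each point stabilizer is the fundamental group of a leaf or of a solid torus, which gives (A1). It permutes two directions or rotates $n$ directions, which gives (A3). Finally, (A2) follows from Lemma~\ref{lem: planes}.
\end{proof}

\section{Folding the leaf space}\label{sec: fold}

The goal of this section is the following proposition.

\begin{prop}\label{prop: untwist}
If $G$ has an admissible action on an order tree, then it has an admissible action on an order tree with no twisted endpoints.
\end{prop}

\subsection{Elementary folds}

A \emph{folding map} $T\to T'$ is a surjection of order trees which takes each segment isomorphically onto a segment, and such that every segment of $T'$ is a finite concatenation of such images. It is injective on convex sets, and on the set of directions at any point.

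The direct limit of a sequence of folding maps is an order tree whose segments are the images of segments. Indeed, every finite configuration of paths lifts to a finite stage.

\begin{LEM}\label{lem: elementary}
Let $a,b$ be distinct endpoints of a germ $e$. Let $U\subseteq T_a$ and $U'\subseteq T_b$ be convex sets containing $a$ and $b$. Let $\varphi\colon U\to U'$ be a bijection taking $a$ to $b$ and segments onto segments. Then $T'=T/(x\sim\varphi(x))$ is an order tree, and $T\to T'$ is a folding map. The only directions identified are those matched by $\varphi$ and the two directions given by $e$.
\end{LEM}

\begin{proof}
By \eqref{eq: disjoint}, segments inject into $T'$. Take the segments of $T'$ to be the injective finite concatenations of their images. Only (T4) needs proof, and we verify it at each $\bar x\in T'$.

Suppose that $\bar x$ has a single preimage $x$. Then $U\cup U'$ lies in one direction at $x$, so distinct directions at $x$ remain in distinct path components of $T'-\{\bar x\}$.

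Suppose that $\bar x$ has preimages $x\in U$ and $\varphi(x)$. At each of these points, call the direction containing $e$ \emph{inner} and the others \emph{outer}. The two inner directions have initial segments with the same image. A point $y\in U-\{x\}$ lies in an outer direction exactly when $x\in[a,y]$. So $\varphi$ pairs the outer directions at $x$ meeting $U$ with the outer directions at $\varphi(x)$ meeting $U'$, and it identifies initial segments in paired directions. It makes no other identification involving an outer direction. Thus two segments starting at $\bar x$ either share an initial subsegment or enter different path components of $T'-\{\bar x\}$. This proves (T4) and the last claim.
\end{proof}

\subsection{Twisted endpoints}\label{subsec: twisted}

Let $G$ act admissibly on $T$, and let $p\in\mu(e)$ be twisted by $t$. Let $C$ be the maximal cyclic subgroup containing $t$, and let $h$ generate $C\cap\Stab(e)$. Let $k\geqslant2$ be the size of the $\langle h\rangle$-orbit of $p$, and put $g=h^k$. Write $T_p^*$ for the set of $x\in T_p$ such that $[p,x]$ exists.

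\begin{LEM}\label{lem: rigid}
If $s\in C$ and $sT_p^*$ meets $T_p^*$, then $s\in\langle g\rangle$. In particular, the fixed points of $g$ in $T_p^*$ have stabilizer $\langle g\rangle$ and lie in distinct $G$-orbits.
\end{LEM}

\begin{proof}
The element $h$ fixes both germs $e$ and $se$. By \eqref{eq: disjoint}, it moves each of $T_p$ and $sT_p$ off itself. Hence short representatives of these germs miss both sets.

Let $x\in T_p^*\cap sT_p^*$. The segment $[x,sp]$, prolonged slightly into $se$, leaves $T_p$. So $p\in[x,sp]$. By symmetry $sp\in[x,p]$, and hence $sp=p$. Now $hp$ lies in the directions at $p$ given by both $e$ and $se$, so $se=e$. Thus $s\in\langle h\rangle$ fixes $p$, that is, $s\in\langle g\rangle$.

The last claim follows from (A1) and the malnormality of $C$.
\end{proof}

The next lemma locates twisted endpoints on a segment.

\begin{LEM}\label{lem: diverge}
Let $\sigma=[c,a]$ be a segment, and let $s\in G$ and $j\geqslant2$ satisfy $s^ja=a\ne sa$. Suppose that, for some $c'\in(c,a]$, each $s^i$ with $0\leqslant i\leqslant j$ maps $[c,c']$ increasingly into $\sigma$. Then some point of $(s^jc',a]$ is twisted by $s$ along $\sigma$.
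\end{LEM}

\begin{proof}
The interval $I=\bigcap_{i=0}^{j-1}s^i\sigma$ contains $s^j[c,c']$. Since $s^j\sigma=[s^jc,a]\subseteq\sigma$, we have $sI=I\cap s^j\sigma$. So $s$ maps $I$ increasingly onto a terminal subinterval of $I$.

Suppose that $I$ has a last point $v$. Then $sv=v$, so $v\ne a$. The backward direction of $\sigma$ at $v$ is fixed by $s$, and the forward direction is fixed by $s^j$. By (A1) and (A3), the forward direction is also fixed by $s$. Then $I$ continues beyond $v$, a contradiction.

So the supremum $q$ of $I$ in $\sigma$ does not belong to $I$. The germ of $I$ at $q$ is fixed by $s$, and $s^jq=q$. Finally $sq\ne q$, since otherwise $q\in I$.
\end{proof}

\subsection{An equivariant fold}

We keep the notation $p,e,h,k,g$.

\begin{prop}\label{prop: fold}
Let $\sigma\subseteq T_p$ be a possibly degenerate segment starting at $p$. There is an equivariant folding map $T\to T'$ such that the action on $T'$ is admissible, and every fixed point of $g$ on $\sigma$ maps to a fixed point of $h$.
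\end{prop}

\begin{cons}\label{cons: fold}
Call $x\in T_p^*$ \emph{aligned} if one of $[p,x]$ and $[p,gx]$ contains the other. By Zorn's lemma, choose a maximal convex $g$-invariant set $U$ of aligned points which contains $[p,y]$ for every fixed point $y\in\sigma$ of $g$. Let $U_0$ be the fixed set of $g$ in $U$. We record two properties.
\begin{enumerate}[label=(U\arabic*)]
\item If $x\in U_0$, then every $g$-invariant direction at $x$ meets $U$, except the direction given by $e$ when $x=p$. Otherwise we could add $\bigcup_ng^n[x,y]$ to $U$, for $y$ close to $x$ in that direction.
\item The set $U-U_0$ is a disjoint union of open intervals $I=\bigcup_n[g^nx,g^{n+1}x]$, on each of which $g$ acts as a translation. At a point of $I$, only the two directions along $I$ meet $U$. Both facts hold because $\bigcup_ng^n[p,y]$ is linearly ordered for aligned $y$. By (A4), there are countably many such intervals.
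\end{enumerate}

In each $I$, choose consecutive points $y_0,y_1,\ldots,y_k=gy_0$. We may assume that the points $y_0,\ldots,y_{k-1}$, taken over all $I$, have trivial stabilizers and lie in distinct $G$-orbits. Choose homeomorphisms
\[\rho_{I,i}\colon[y_0,y_1]\to[y_i,y_{i+1}],\qquad\rho_{I,i}(y_0)=y_i,\qquad1\leqslant i\leqslant k-1.\]
There is a unique homeomorphism $r$ of $I$ with $r^k=g$ and $r^i=\rho_{I,i}$ on $[y_0,y_1]$. Together with the identity on $U_0$, these define a bijection $r\colon U\to U$ preserving segments.

Let $T'$ be the quotient of $T$ by the relation generated by
\begin{equation}\label{eq: relation}
\gamma hx\sim\gamma r(x),\qquad\gamma\in G,\ x\in U.
\end{equation}
Equivalently, for each coset $\gamma\langle h\rangle$, we identify the $k$ sets $\gamma h^iU$ using the bijections $\gamma h^ir^{-i}\colon U\to\gamma h^iU$. These bijections depend only on $i$ modulo $k$.
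\end{cons}

\begin{proof}[Proof of Proposition~\ref{prop: fold}]
By \eqref{eq: relation}, $h$ fixes the image of $U_0$. We choose the maps $\rho_{I,i}$ so that $T'$ is an order tree and the action is admissible.

\emph{Step 1: the equivalence classes.} Let $T^\circ$ be the set obtained by imposing \eqref{eq: relation} only for $x\in U_0$ and for $x$ in the $r$-orbits of the points $y_0$. By Lemma~\ref{lem: rigid}, the class of $x\in U_0$ is $\{x,hx,\ldots,h^{k-1}x\}$, and its stabilizer is $\langle h\rangle$. The class of $y_0$ has $k$ points and trivial stabilizer. Up to translation, all other classes are single points. The remaining identifications are generated by the edges
\[\gamma z\sim\gamma h^{-i}\rho_{I,i}(z),\qquad\gamma\in G,\ z\in(y_0,y_1),\ 1\leqslant i\leqslant k-1.\]
We index these edges by $(\gamma,I,i,z)$, so $G$ permutes them freely.

Apply Lemma~\ref{lem: generic} with $X$ the disjoint union of the basic segments and the segments $[y_i,y_{i+1}]$. Let $\approx$ be the relation of having the same $G$-orbit in $T^\circ$. Mark the orbits with nontrivial stabilizer and the orbits of the points $y_0$. Fix $\rho$ as in that lemma.

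A point $\bar x\in T'$ is the vertex set of a connected graph $\Delta$ on $T^\circ$, and $\Delta/\Stab(\bar x)$ is a component of $\Gamma_\rho$. By Bass--Serre theory, there are two cases.
\begin{enumerate}[(i)]
\item The component is a tree. Then $\Delta$ is a tree, and $\Stab(\bar x)$ is the stabilizer of one vertex $v$ and acts freely on the other vertices.
\item The component has one cycle and no marked vertex. Then $\Delta$ is a regular cover of it, so $\Stab(\bar x)$ is cyclic. If this group is nontrivial, then $\Delta$ is a tree, and the group translates along an axis.
\end{enumerate}
In both cases the stabilizer is cyclic, which gives (A1).

\emph{Step 2: $T'$ is an order tree.} Choose a representative $\gamma$ of each coset of $\langle h\rangle$. Enumerate the gluings of $\gamma h^iU$ to $\gamma U$, for $1\leqslant i\leqslant k-1$, and perform them one at a time. We claim that each is an elementary fold.

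By induction, the earlier gluings compose to a folding map. So the two convex sets are still embedded. The images $a,b$ of $\gamma p$ and $\gamma h^ip$ are endpoints of a common germ, and the two sets lie in $T_a$ and $T_b$. It remains to see that $a\ne b$.

The $k$ points $\gamma h^jp$ form a marked vertex of $T^\circ$, so case (i) applies. Since $\Delta$ is a tree, a chain of identifications that leaves this vertex can only return through the same edge, and so to the same point of $T$. Hence $\gamma h^ip$ is not joined to $\gamma p$ before its own gluing. This proves the claim.

Passing to the direct limit, $T'$ is an order tree and $T\to T'$ is a folding map. Its segments are the injective finite concatenations of images of segments, so $G$ preserves them. Condition (A4) follows, and (A2) follows from Lemma~\ref{lem: generic} (b).

\emph{Step 3: directions.} Let $\bar x$ have nontrivial stabilizer, so that $\Delta$ is a tree. By Lemma~\ref{lem: elementary} and (U2), an edge of $\Delta$ matches two directions at one of its ends with two directions at the other. Thus a direction at $\bar x$ is represented on a subtree of $\Delta$, once at each vertex. If the direction has finite orbit, this subtree contains $v$ in case (i), and the axis in case (ii).

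In case (ii), at most two directions have finite orbit, so (A3) holds. In case (i), the finite orbits are those at $v$. So (A3) is inherited from $T$ unless, up to translation, $v$ is the class of some $x\in U_0$. In that case $\Stab(x)=\langle g\rangle$ fixes the direction at $x$ containing $e$. By (A3) for $T$, it fixes every direction $d$ at $x$ with finite orbit. By (U1), $d$ is identified with $hd$. So all finite orbits at $v$ have size one.
\end{proof}

\subsection{Removing all twisted endpoints}

A fold may create new twisted endpoints, so we iterate.

\begin{proof}[Proof of Proposition~\ref{prop: untwist}]
We construct admissible actions on trees $T^0\to T^1\to\cdots$, starting from the given one. A \emph{task} is a triple $(n,\tau,g)$, where $g\in G$ and $\tau$ is an oriented segment in a countable cofinal family of $T^n$. Schedule the tasks so that each is considered at infinitely many stages $m\geqslant n$.

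To carry out a task, we look for a point $p$ twisted along the image of $\tau$ in $T^m$, with $\Stab(p)=\langle g\rangle$. There is at most one. Indeed, suppose that $p'$ is a later such point, twisted by $s$. Then $s$ takes some point of $(p,p')$ into $(p,p')$. Lemma~\ref{lem: rigid} gives $s\in\langle g\rangle$, contrary to $sp'\ne p'$. If $p$ exists, apply Proposition~\ref{prop: fold} to the part of the segment from $p$ onward. Otherwise put $T^{m+1}=T^m$.

Let $T^\infty$ be the direct limit. An ascending chain of cyclic subgroups of $G$ stabilizes, which gives (A1). The fixed set of a nontrivial element in a segment is a countable union of nowhere dense sets, which gives (A2). Any finite set of directions at a point lifts to a finite stage, and directions inject under folding maps, which gives (A3). Condition (A4) is clear.

Suppose that $T^\infty$ has an endpoint $a$ twisted by $t$ along $\sigma=[c,a]$, with $t^ja=a$. After shortening $\sigma$ and possibly inverting $t$, we may assume that $t$ maps $[c,a)$ increasingly into itself. Fix $c'\in(c,a)$, and lift $\sigma$ to some $T^n$. For all large $m$, the lift of $a$ in $T^m$ has the same stabilizer as $a$, and the lifted points $t^ic,t^ic'$ lie on the lifted segment for $0\leqslant i\leqslant j$. We work in such a $T^m$ and keep the same notation.

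Let $C$ be the maximal cyclic subgroup containing $t$. By Lemma~\ref{lem: diverge}, some point $p$ is twisted along $\sigma$ by an element of $C$. By Lemma~\ref{lem: rigid}, every such point satisfies
\[\Stab(a)\subseteq\Stab(p)\subseteq C.\]
Choose $p$ with minimal stabilizer $\langle g\rangle$. We claim that $ga=a$. Suppose not. After possibly inverting $g$, it maps a short segment $[c'',p]\subseteq\sigma$ into itself. Applying Lemma~\ref{lem: diverge} to $[c'',a]$ gives a point $p'\in(p,a]$ twisted by $g$. By Lemma~\ref{lem: rigid}, $\Stab(p')$ is a proper subgroup of $\langle g\rangle$, contrary to minimality.

Thus, at every late stage, $\sigma$ contains a twisted point whose stabilizer is $\Stab(a)$. Consider the task given by a generator of $\Stab(a)$ and a cofinal segment of $T^n$ containing $\sigma$. Carrying it out at a late stage strictly enlarges the stabilizer of the lift of $a$. This is a contradiction.
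\end{proof}

\section{Constructing the circular order}\label{sec: circle}

\begin{proof}[Proof of Theorem~\ref{thm: tree}]
By Proposition~\ref{prop: untwist}, we may assume that $G$ acts admissibly on an order tree $T$ with no twisted endpoints.

\emph{Finite subtrees.} Take finitely many segments with path-connected union. Subdivide them at their endpoints and at the endpoints of their pairwise intersections. The union becomes a finite set $P$ together with finitely many disjoint open intervals.

Form a graph whose vertices are the points of $P$ and the two germs of each open interval. Join the two germs of each interval by an edge, and join each germ to its endpoints in $P$. A cycle in this graph would contain a point of $P$ and would connect two different directions at that point. So the graph is a tree. If more segments are added, it embeds in the new tree after subdivision.

\emph{Stabilizers of germs.} Suppose that a germ $e$ has a stabilizer $H$ of finite index. If the index is at least three, then a finite-index subgroup fixes three distinct germs. In a finite tree containing them, their median is a point or a germ. In the second case, the path to one of the three leaves the median through one of its endpoints. Either way the subgroup fixes a point of $T$, contrary to (A1).

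So the index is at most two. By (A2), the action on $e$ embeds $H$ in the group of germs at $+\infty$ of orientation-preserving homeomorphisms of $\R$. This group is left-orderable, by a theorem of Navas \cite[Proposition 2.2]{M15}. An extension of a finite cyclic group with left-orderable kernel has a lexicographic circular order \cite{Cal04}. This proves the theorem in this case, and we may assume that all germ stabilizers have infinite index.

\emph{Local orders.} Let $e$ be a germ with stabilizer $H$. Since there are no twisted endpoints, Lemma~\ref{lem: cosets} applies to every $H$-orbit in $\mu(e)$. Ordering the set of orbits arbitrarily gives an $H$-invariant linear order on $\mu(e)$.

Let $x\in T$ have infinite cyclic stabilizer. Let $n$ be the common size of its finite orbits of directions, with $n=1$ if there are none. The set of directions maps equivariantly to $\Z/n\Z$. The subgroup of index $n$ acts on a fiber with only fixed points and free orbits, so it preserves a linear order there. Lexicographically, we obtain an invariant circular order on the directions at $x$. At points with trivial stabilizer any circular order will do. Make all these choices $G$-equivariantly.

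\emph{The circular order.} By (A2), some $x_0\in T$ has trivial stabilizer. Insert an extra symbol $*$ in the circular order at each point of $Gx_0$, equivariantly.

Given a finite subset of $Gx_0$, take a finite tree having its points among the vertices, and attach a new edge $*$ at each of these points. The edges at every vertex are now circularly ordered. At a germ $e$, we take the interval edge first, followed by the edges to $\mu(e)$ in their linear order. As in \cite{CD03}, this determines an embedding of the finite tree in the plane, and hence a circular order on the tips of the new edges.

This order does not change when the tree is enlarged, and it is $G$-invariant. We obtain an invariant circular order on the free orbit $Gx_0$, that is, a left-invariant circular order on $G$. Therefore $G$ acts faithfully on $S^1$.
\end{proof}

Theorem~\ref{main} now follows from Theorems~\ref{thm: generic} and~\ref{thm: tree}.

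\end{document}
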